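\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tq}{\tau_{\rm qs}}
\newcommand{\ti}{\tau_{\rm ind}}
\begin{document}

\title{Elasticity length, sample size and dynamic crossovers in a model liquid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the relaxation time $\tau$ depends on the elasticity length $d_{el}$ in a three-dimensional model
liquid, where local events emit shear waves and the waves change the barriers of other events. We prove that, for given
local dynamics, $\tau$ never increases with $d_{el}$, and that it crosses over when $d_{el}$ is of the order of the
medium-range length $d_m$. The change of $\tau$ that remains afterwards is at most $C(d_m/d_{el})^\theta$, uniformly in
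the sample size $L$. The exponent is positive for any bounded spread of local rates, and has the optimal value
$\theta=1$ if the spread is small enough. At $d_{el}=L$ the sample starts to ring, but $\tau$ has no crossover.
\end{abstract}

\maketitle

A viscous liquid flows by rare local rearrangements, and between them it behaves as a solid \cite{dyre}. Each
rearrangement therefore acts elastically on all the others. An old question is what this interaction does to the
relaxation time $\tau$, and whether it explains the two changes of dynamics seen on cooling, near $\tau=1$ ps
\cite{colm} and near $\tau=10^{-7}$ s \cite{magic}.

Trachenko and Brazhkin gave a geometric answer \cite{tb07}. They took the range of the interaction to be the elasticity
length $d_{el}=c\tau$, where $c$ is the speed of sound, and argued that the activation barrier grows with $d_{el}$
through a feed-forward mechanism. The first crossover then occurs when $d_{el}$ reaches the medium-range length $d_m$,
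and the second when it reaches the sample size $L$. Later work made the growth logarithmic \cite{tb09}, and this form
remains in use \cite{zac}. These arguments add up the stresses from individual events. They do not solve the coupled
dynamics of events and waves.

Other studies treat parts of that dynamics. Linear viscoelasticity shows that $c\tau$ controls stress correlations and
shear wave propagation \cite{maier,kgap}, but takes $\tau$ as an input. Simulations of liquids and of thermal
elastoplastic models find that elasticity facilitates relaxation \cite{chacko,ozawa,hasyim,review}. The models
redistribute stress instantaneously, which amounts to $d_{el}=\infty$. This is not obviously harmless: Dyre pointed out
that elastic equilibrium is restored between events only up to a length of order $(d_m^3d_{el})^{1/4}$
\cite{solidity}. Wave propagation has been included in simulations of driven solids \cite{inertia}.

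In this paper, we consider an equilibrium model that has stress-dependent barriers, inertia and a finite sample size,
and bound $\tau$ from both sides for all $d_{el}$ and $L$. The bounds establish the first crossover, reverse the
proposed sign of the interaction effect, and exclude the second crossover in $\tau$.

We first define the model. A periodic cube is divided into $N=\ell^3$ cells of side $d_m$, with $\ell=L/d_m\ge2$. Cell
$i$ carries a vector $\sigma_i\in\mathbb{R}^n$. Five of its components form the traceless shear stress. Further
components are optional, and can represent a dipole moment or local softness. The velocity field $p$ has zero sum and
obeys $\sum_\alpha\nabla_\alpha p_\alpha=0$, where $\nabla_\alpha$ is the forward difference. The strain rate is
$(Bp)_{\alpha\beta}=(\nabla_\alpha p_\beta+\nabla_\beta p_\alpha)/\sqrt2$, with no optional components. We measure
$\sigma$ and $p$ in thermal units, so that the equilibrium average $\av{\cdot}$ is standard Gaussian. Time is measured in
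units of a bare relaxation time $\bar\tau$, fixed below. The equations of motion are
\begin{equation}
\begin{aligned}
\dot\sigma&=DBp+\text{events},\\
\dot p&=-DB^T\sigma-\nu DB^TBp+\text{thermal noise},
\end{aligned}
\label{eom}
\end{equation}
where $d_{el}=c\bar\tau$ and
\begin{equation}
D=d_{el}/d_m .
\end{equation}
The constant $\nu>0$ is the high-frequency viscosity. It damps short waves in a time of order $d_m/c$, and leaves long
waves almost undamped. In Fourier space $\nabla_\alpha$ becomes $\kappa_\alpha=e^{ik_\alpha}-1$. Each $k\ne0$ has two
shear modes of frequency $D\omega$, where $\omega^2$ is an eigenvalue of $B^TB$ and
$|\kappa|^2\le\omega^2\le2|\kappa|^2$. Thus $\omega$ is comparable to $|k|$.

Events change $\sigma_i$ at rates that depend on $\sigma_i$ and obey detailed balance. Let $\partial_i$ be the gradient
in $\sigma_i$ and $\partial_i^*=\sigma_i-\partial_i$ its adjoint. We write the generator of the events as $-\cM$, with
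$\cM=\sum_i\partial_i^*\cdot\mu_i\partial_i$. The mobility $\mu_i$ is a self-adjoint operator acting on the variable
$\sigma_i$ alone, the same in every cell. We assume that
\begin{equation}
1-q\le\mu\le1+q,\quad \|[\partial,\mu]\|,\ \|[\partial,[\partial,\mu]]\|\le\lambda,
\label{hyp}
\end{equation}
for some $0<q<1$ and $\lambda<\infty$. Centering $\mu$ at 1 fixes $\bar\tau$. The ratio $(1+q)/(1-q)$ is the spread of
local rates, and may be large.

Two kinds of events illustrate Eq.~(\ref{hyp}). Events with a small stress drop make $\sigma_i$ diffuse, and
$\mu\propto e^{-V(\sigma_i)/k_BT}$. Any barrier $V$ that is bounded together with two derivatives is allowed. To these
we may add finitely many types of jumps $\sigma_i\to\sigma_i+b$, with bounded rates $r_b(\sigma_i)$ whose logarithms have
bounded first and second derivatives. Detailed balance favors the jumps that lower the stress, which are the concordant
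events of Ref.~\cite{tb07}. If $S_b$ is the shift by $b$, the jumps add to $\mu$ the positive operator
\[
\frac12\sum_b\int_0^1\!\!\int_0^1 S_{tb}^*\,r_b\,bb^TS_{t'b}\,dt\,dt' .
\]
It is bounded, because the Gaussian density $\gamma$ satisfies
$r_b(\sigma)\gamma(\sigma)\le r_{\max}\min\{\gamma(\sigma),\gamma(\sigma+b)\}\le r_{\max}\gamma(\sigma+tb)$. Its
commutators are bounded because $[\partial,S_b]=0$ and $[\partial,S_b^*]=bS_b^*$.

The full generator is $\cL=-\cM-\nu D\cK+D\cA$, where
\begin{equation}
\begin{aligned}
\av{f\cK h}&=\av{B\partial_pf\cdot B\partial_ph},\\
\av{f\cA h}&=\av{B\partial_pf\cdot\partial h-\partial f\cdot B\partial_ph}.
\end{aligned}
\label{forms}
\end{equation}
For a unit vector $e$, let $\Sigma=N^{-1/2}\sum_ie\cdot\sigma_i$ and
\begin{equation}
\tau(z)=\int_0^\infty e^{-zt}\av{\Sigma(t)\Sigma(0)}\,dt,\qquad z\ge0 .
\end{equation}
If $e$ is a stress component, $\tau(0)$ is the Maxwell relaxation time. If it is a dipole component, $\tau(0)$ is the
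dielectric one. We keep $z$ general, so that the results also cover the shape of the relaxation, and omit it from the
notation.

There are two reference values of $\tau$. Let $Q$ be the orthogonal projector on the range of $B$, and $P=1-Q$. The
stress splits into independent Gaussian parts, the force-balanced part $s=P\sigma$ and the wave part $\xi=Q\sigma$. The
kernel $P_{ij}$ is the lattice Eshelby field \cite{eshelby}. Define
\begin{equation}
\ti,\ \tq=\sup_f\big\{2\av{\Sigma f}-\av{f(z+\cM)f}\big\},
\label{ref}
\end{equation}
where $f$ runs over functions of $\sigma$ for $\ti$, and over functions of $s$ for $\tq$. The first value describes
independent cells. The second describes the quasi-static model, with instantaneous redistribution and rates averaged
over thermal waves. Neither depends on $D$. We put $\Delta=\ti-\tq$.

Our results are the following.

(i) For every $L$, $\tau$ is a non-increasing function of $D$, and
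\begin{equation}
\frac1{z+1+q}\le\tq\le\tau\le\ti\le\frac1{z+1-q}.
\label{r1}
\end{equation}
In particular, $d_{el}$ equals $c$ times the true relaxation time to within a factor $1\pm q$.

(ii) For all $D$, $L$ and $z$,
\begin{equation}
\frac{\Delta}{1+D/[\nu(1-q)]}\le\tau-\tq\le\frac{C}{D^{\theta}},
\label{r2}
\end{equation}
where
\begin{equation}
\theta=\min\Big\{1,\ \frac{\ln(1/q)}{\ln K}\Big\}>0 .
\end{equation}
Here $K>1$ is a numerical constant of the lattice. Throughout, $C$ denotes constants that depend only on $q$, $\lambda$,
$\nu$ and $n$.

(iii) $\tq$ has a limit as $L\to\infty$. By (ii), $\tau$ tends to this same limit when $d_{el}$ and $L$ both become large
compared with $d_m$, whatever their ratio.

Result (i) adapts a known principle. An irreversible drift that preserves equilibrium shortens correlation times
monotonically, and a fast drift produces a projected dynamics \cite{rbs,hwang,franke}. Those works consider a fixed
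system, and error bounds for averaging usually need fast variables that equilibrate at a uniform rate \cite{hartmann}.
Here the longest waves are slower than the events when $L>d_{el}$, and faster when $L<d_{el}$. The main new result is
that Eq.~(\ref{r2}) holds uniformly through this change.

We start with the sign of the interaction effect. Let $\cS=z+\cM+\nu D\cK$ and $I(u)=\av{u(z-\cL)^{-1}u}$ for $u$ of zero
mean, so that $\tau=I(\Sigma)$. In a finite sample, the form of $\cS$ is equivalent to the Gaussian $H^1$ norm on
functions of zero mean, and $\cA$ is an antisymmetric form bounded in that norm. All inverses below therefore exist. The
symmetric part of $(\cS-D\cA)^{-1}$ is $(\cS+D^2\cA^*\cS^{-1}\cA)^{-1}$, which gives the standard formula \cite{klo}
\begin{equation}
I(u)=\sup_f\big\{2\av{uf}-\av{f\cS f}-D^2\av{\cA f\,\cS^{-1}\cA f}\big\}.
\label{var}
\end{equation}
As $D$ grows, $\cS$ increases and $\cS/D^2$ decreases. Both subtracted terms increase, so $\tau$ cannot increase.
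Dropping the terms with $\cK$ and $\cA$ gives $\tau\le\ti$. Both operators annihilate functions of $s$, and restricting
$f$ to these gives $\tau\ge\tq$. The outer bounds in Eq.~(\ref{r1}) follow from the trial function $f\propto\Sigma$,
which depends on $s$ only, and from the Poincar\'e inequality. This proves (i).

The interaction thus contributes $k_BT\ln(\tau/\ti)\le0$ to the effective barrier. The monotonicity and this sign used
only the form of the generator. They persist if $B$ includes compression and the energy of a cell is an anharmonic
function of its strain, with the Gaussian replaced by the Gibbs distribution.

We now turn to the first crossover. Let $\chi$ and $\chi_{\rm ind}$ be the maximizers for $\tq$ and $\ti$ in
Eq.~(\ref{ref}), and let $\Pi$ denote the average at fixed $s$. Then $\Pi(z+\cM)\chi=\Sigma$. Replacing $f$ by $\chi+f$ in
Eq.~(\ref{var}) gives the identity
\begin{equation}
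\tau-\tq=I(R),\qquad R=-(1-\Pi)\cM\chi .
\label{res}
\end{equation}
The function $u=\chi_{\rm ind}-\chi$ satisfies $(z+\cM)u=R$ and $\av{Ru}=\Delta$, and does not depend on $p$. By
Eq.~(\ref{forms}),
\begin{align*}
\av{\cA u\,\cS^{-1}\cA u}&\le\sup_h\av{2B\partial_ph\cdot\partial u-\nu D|B\partial_ph|^2}\\
&\le\frac{\av{|\partial u|^2}}{\nu D}\le\frac{\Delta}{\nu D(1-q)} .
\end{align*}
Taking $f=tu$ in Eq.~(\ref{var}) for $I(R)$ and maximizing over $t$ yields the lower bound in Eq.~(\ref{r2}).

The amplitude $\Delta$ survives in large samples. Since $\chi_{\rm ind}=N^{-1/2}\sum_i\varphi(\sigma_i)$ with $\varphi$
independent of $L$, and $Q\partial\chi=0$,
\begin{equation}
\frac{\Delta}{1-q}\ge\av{|Q\partial\chi_{\rm ind}|^2}={\rm tr}\,[Q_{00}\,{\rm Cov}(\partial\varphi)].
\label{amp}
\end{equation}
The matrix $Q_{00}=N^{-1}\sum_kQ(k)$ is positive definite on the stress components, uniformly in $\ell$. Indeed, the
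modes along the axes and face diagonals span all five components, both at each $\ell$ and in the limiting integral. So
the bound is positive unless the stress gradient of $\varphi$ is constant. For $n=5$ and small events, for example, this
exception means $\varphi=v\cdot\sigma$ and $\partial^*\cdot(\mu v)=(e-zv)\cdot\sigma$. Integrating along $v$ with Gaussian
weight shows that $e-zv$ is parallel to $v$, and the only bounded solution is then a constant $\mu$. Any stress
dependence of the barrier therefore gives $\Delta>0$.

Hence $\tau$ is close to $\ti$ for $D\ll\nu(1-q)$, and by the upper bound it is close to $\tq$ for large $D$. The change
takes place between two values of $d_{el}/d_m$ that do not depend on $L$. The lower bound also shows that no exponent
above $\theta=1$ is possible.

To discuss the second crossover, we must prove the upper bound. The difficulty is that the quasi-static response could be
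correlated over distances beyond $d_{el}$, where waves have no time to restore force balance. We first control the range
of this response, and then estimate how much it couples to waves.

We call a field $F_i(\sigma)$ stationary if it is obtained from $F_0$ by lattice translation, and write
$\|F\|^2=\av{|F_0|^2}$. The field $g_i=N^{1/2}\partial_i\chi$ is stationary. Let $\cN=\sum_i\partial_i^*\cdot\partial_i$ and
$\Gamma=\partial(z+\cN)^{-1}\partial^*$. Since $\Pi$ commutes with $\cN$ and $\partial\Pi=P\Pi\partial$, the equation for
$\chi$ becomes $g=e/(1+z)+Ug$, with $U=\Gamma P\Pi(1-\mu)$. The operators $\Gamma$, $P$ and $\Pi$ are contractions, so
$\|U\|\le q$ and
\begin{equation}
g=\frac1{1+z}\sum_{m\ge0}U^me .
\label{series}
\end{equation}
Every term is a stationary field that depends on $s$ only. Series of this type are familiar for composites \cite{ms}.

To measure the range of a term, put $k_1=2\pi/\ell$ and $w_j=1+\sum_\alpha(2/k_1)^2\sin^2(k_1j_\alpha/2)$. This periodic
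version of $1+|j|^2$ is even and obeys $w_{i-j}\le2w_i+2w_j$. Define
\begin{equation}
W(F)^2=\sum_jw_j\av{|\partial_jF_0|^2}=\sum_iw_i\av{|\partial_0F_i|^2},
\end{equation}
and $\|F\|_*=\|F\|+W(F)$. For any lattice function $v$,
$\sum_jw_j|v_j|^2=N^{-1}\sum_k(|\hat v|^2+|\delta\hat v|^2)$, where $\delta$ is the difference quotient between adjacent
wave vectors. Hardy's inequality on the three-dimensional Brillouin zone reads
$\int|u|^2/|k|^2\le C\int(|u|^2+|\nabla u|^2)$. Applied to the multilinear interpolation of $\hat v$, it gives
\begin{equation}
\frac1N\sum_k\frac{|\hat v(k)|^2}{(|k|+k_1)^2}\le C\sum_jw_j|v_j|^2 ,
\label{hardy}
\end{equation}
with a numerical constant. In particular, $N^{-1}\sum_{k\ne0}|k|^{-2}\le C$.

We now bound the effect on $W$ of each factor of $U$. First, $\partial_j$ commutes with $\mu_0$ unless $j=0$, so
\[
W((1-\mu)F)\le qW(F)+C\|F\| .
\]
Second, $P(k)$ is a smooth function of $\kappa/|\kappa|$ for $k\ne0$, and $P(0)=1$. Hence $|\delta P(k)|$ is at most a
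numerical constant times $1/(|k|+k_1)$. By the product rule and Eq.~(\ref{hardy}), $P$ is bounded in the weighted norm by
a number $K_0\ge1$ independent of $\ell$. The relations $\partial_0PF=P\partial_0F$ and $\partial\Pi=P\Pi\partial$ then give
\[
W(PF)\le K_0W(F),\qquad W(\Pi F)\le K_0W(F).
\]

Third, expand $F_{i_0}$ in Wick products $:\!\sigma_{i_1}\cdots\sigma_{i_r}\!:$ with kernels $F_r(i_0;i_1,\dots,i_r)$, each
index including the component. Then
\[
NW(F)^2=\sum_rr!\sum_{i_0,\dots,i_r}J\,|F_r|^2,\qquad J=\sum_{a=1}^rw_{i_a-i_0}.
\]
The operator $\Gamma$ symmetrizes $F_r$ in all $r+1$ indices and multiplies it by $(r+1)/(r+1+z)$. On symmetric kernels,
$J$ can be replaced by its average over permutations,
\[
\bar J=\frac1{r+1}\sum_{a\ne a'}w_{i_a-i_{a'}}\le4J .
\]
Symmetrization is an orthogonal projection that commutes with $\bar J$, so $W(\Gamma F)\le2W(F)$.

Altogether, $W(UF)\le2K_0^2qW(F)+C\|F\|$. We iterate this, using $W(e)=0$ and $\|U^me\|\le q^m$, and set $K=4K_0^2$. The
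result is $W(U^me)\le C\,2^{-m}(Kq)^m$. If $g^{(M)}$ is the sum in Eq.~(\ref{series}) over $m\le M$, it follows that
\begin{equation}
\begin{aligned}
\|g-g^{(M)}\|&\le Cq^M,\\
\|g^{(M)}\|_*&\le C\max\{1,(Kq)^M\}.
\end{aligned}
\label{trunc}
\end{equation}

We next estimate the coupling to waves. Let $I_0$ be the form $I$ for $\mu=1$. Equations (\ref{hyp}) and (\ref{var}) give
\begin{equation}
(1-q)I_0\le I\le I_0/(1-q).
\label{comp}
\end{equation}
For a stationary field $F$ that depends on $s$ only, put
\[
R_F=-N^{-1/2}(1-\Pi)\sum_i\rho_i,\qquad \rho_i=\partial_i^*\cdot\mu_iF_i ,
\]
so that $R=R_g$. We claim that
\begin{equation}
I_0(R_F)\le4\|F\|^2,\qquad I_0(R_F)\le\frac CD\|F\|_*^2 .
\label{key}
\end{equation}
The first bound follows from Eq.~(\ref{var}), because $|\av{R_Ff}|\le\|\mu F\|\av{f\cN f}^{1/2}$.

For the second, we use the Gaussian inequalities ${\rm Var}f\le\av{|\partial f|^2}$ and
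$\av{|\partial^*\cdot Y|^2}\le\av{|Y|^2+|\partial Y|^2}$ \cite{gauss}. When $\mu=1$, the field $s$ is an
Ornstein--Uhlenbeck process with generator $-\cN$, independent of the Gaussian process $(\xi,p)$. Let $\Phi$ run over the
normalized plane-wave eigenvectors of $BB^T$ with $\omega>0$. The amplitudes $\xi_\Phi=\bar\Phi\cdot\xi$ are mutually
uncorrelated. By Eq.~(\ref{eom}), the autocorrelation $x(t)$ of each has the Laplace transform
\[
\hat x(y)=\frac{y+\beta}{(y+1)(y+\beta)+D^2\omega^2},\qquad\beta=\nu D\omega^2 .
\]
For $y\ge0$ this implies
\begin{equation}
\begin{aligned}
\hat x(y)&\le\frac\nu D+\frac1{2D\omega}\le\frac C{D|k|^2},\\
\int_0^\infty\!x^2dt&=\frac{1+\beta^2/(\beta+D^2\omega^2)}{2(1+\beta)}\le\frac C{D|k|^2}.
\end{aligned}
\label{mode}
\end{equation}
Expand $R_F$ in Hermite polynomials of $\xi$ at fixed $s$. There is no term of degree zero, and different degrees are
uncorrelated at all times. We can thus treat the linear part and the remainder separately.

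The linear part is $\sum_\Phi\xi_\Phi f_\Phi(s)$, with $f_\Phi=\Pi(\Phi\cdot\partial R_F)$. Since $\Phi\cdot\partial$
annihilates functions of $s$,
\[
-N^{1/2}f_\Phi=\Pi\big(\Phi\cdot\mu F+\partial^*\cdot Y\big),\quad Y_i=[\Phi_i\cdot\partial_i,\mu_i]F_i .
\]
We have $|\Phi_i|^2=1/N$, so Eq.~(\ref{hyp}) gives $\av{|\partial^*\cdot Y|^2}\le C\|F\|_*^2$. The term $\Phi\cdot\mu F$ has
zero mean, because $k\ne0$. By stationarity, its variance is at most $\av{|\hat v(k)|^2}$, where
$v_i=\partial_0(\mu_iF_i)$. The linear part therefore contributes to $I_0$ the amount
\[
\sum_\Phi\av{\bar f_\Phi\,\hat x(z+\cN)f_\Phi}\le\frac C{DN}\sum_{k\ne0}\frac{\av{|\hat v(k)|^2}+\|F\|_*^2}{|k|^2}.
\]
By Eq.~(\ref{hardy}) and $W(\mu F)\le C\|F\|_*$, this is at most $C\|F\|_*^2/D$.

For the remainder, note that $\mu_i$ and $\partial_i^*$ act on $\sigma_i$ alone. They preserve the class of functions of
$s$ and $\sigma_i$, so $\rho_i$ depends on $\xi$ only through $\xi_i$. Also, $\av{\rho_i^2}\le C\|F\|_*^2$. Let $\rho_i'$
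be the part of $\rho_i$ of degree two and higher, and let $G_{ij}(t)=\av{\xi_i(0)\xi_j(t)^T}$. At degree $r$, the
correlation of two Hermite polynomials is given by the $r$th tensor power of the normalized matrix
$Q_{00}^{-1/2}G_{ij}Q_{00}^{-1/2}$, whose norm is at most 1 \cite{gauss}. Conditioning on the path of $s$ and using the
Cauchy--Schwarz inequality, we get
\[
|\av{\rho_i'(0)\rho_j'(t)}|\le C\,|G_{ij}(t)|^2\,\|F\|_*^2 .
\]
Parseval's identity gives $\sum_{ij}|G_{ij}|^2=\sum_\Phi x(t)^2$. By Eq.~(\ref{mode}), the remainder contributes at most
$C\|F\|_*^2(DN)^{-1}\sum_{k\ne0}|k|^{-2}\le C\|F\|_*^2/D$. This proves Eq.~(\ref{key}).

We can now finish the proof of (ii). Apply the first bound in Eq.~(\ref{key}) to $g-g^{(M)}$ and the second to
$g^{(M)}$. Since $I_0$ is a positive quadratic form, Eqs.~(\ref{res}), (\ref{trunc}) and (\ref{comp}) give
\begin{equation}
\tau-\tq\le C\Big(q^{2M}+\frac{1+(Kq)^{2M}}D\Big).
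\end{equation}
For $D\ge1$, take the smallest $M$ with $K^{2M}\ge D$. The right side is then at most $C(q^{2M}+1/D)\le CD^{-\theta}$. For
$D<1$ the bound follows from Eq.~(\ref{r1}). This last step is an interpolation in the spirit of Meyers \cite{meyers}.

To prove (iii), we use $\tq=\av{e\cdot g_0}$. The series (\ref{series}) converges uniformly in $L$, so it suffices to
treat each term. Regard the sample as a cube in $\mathbb{Z}^3$ centered at the origin, and represent a stationary field
by its value there. On a polynomial in finitely many $\sigma_j$, the actions of $\mu$ and $\Gamma$ do not depend on $\ell$
once $\ell$ is large. The coefficients $P_{0j}$ converge as Riemann sums and have bounded weighted norm, so they converge
in the sum of squares. Since $P$ also fixes constant fields, $P$ and $\Pi$ converge in mean square on such polynomials.
All four operators are uniformly bounded and polynomials are dense. Their products therefore converge, which proves (iii).

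Something does change at $d_{el}=L$. Let $X$ be the velocity amplitude of the longest shear mode, for which
$D\omega\approx2\pi d_{el}/L$. By Eq.~(\ref{comp}), $I(X)$ lies within a factor $1-q$ of the linear viscoelastic value
$[z+\beta+D^2\omega^2/(z+1)]^{-1}$. For $d_m\ll d_{el}\ll L$, the mode thus decays in the long viscous time
$\sim(L/d_{el})^2$. On the other hand, $\cA$ rotates $X$ into the stress amplitude $X'$ of the same mode, and
$\av{(\cM X')^2}\le C$ because $\cM X'$ is a sum of independent terms of zero mean. Duhamel's formula gives
\begin{equation}
|\av{X(t)X(0)}-\cos D\omega t|\le(C+\beta)\,t .
\end{equation}
For $d_{el}\gg L\gg d_m$ the error is small over many periods, and the sample rings. This is the $k$-gap crossover of
linear viscoelasticity \cite{kgap}, which survives the nonlinear coupling. It involves only the longest waves, and by
Eq.~(\ref{r2}) it has a vanishing effect on $\tau$.

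We note the size of the numbers involved. For $d_m=10$ \AA\ and $L=1$ mm, $d_{el}=L$ corresponds to $D=10^6$. If
$q\le1/K$, all further growth of $d_{el}$ changes $\tau$ by a fraction of at most $C\times10^{-6}$. In contrast, the
logarithmic law \cite{tb09} adds the same amount to the barrier for each decade of $d_{el}$, up to $d_{el}=L$. For a broad
spread of rates, $\theta\approx(1-q)/\ln K$ is small and the upper bound is useful only asymptotically, although (i)
remains exact. We have not evaluated $C$ and $K$, and we do not know whether $\theta=1$ holds for all $q$.

These results concern the linear response of a lattice model. Equation (\ref{r2}) uses harmonic shear waves with some
damping, and the bounds (\ref{hyp}) on the local rates. Cooling also changes the local dynamics, and we have isolated only
the part of its effect that acts through $d_{el}$. We have not derived stretched-exponential relaxation, and we do not
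explain the observed crossover near $10^{-7}$ s. We have shown that stress redistribution of growing range is not enough
to produce it.

In summary, we have bounded the relaxation time of a model liquid with retarded elastic interactions for all values of
$d_{el}$ and $L$. The interaction speeds up relaxation, and its effect saturates once $d_{el}$ exceeds the medium-range
length. Beyond that point the quasi-static description is accurate, with an error that does not grow with the sample size.
Of the two lengths $d_m$ and $L$, only the first marks a crossover in $\tau$.

\end{document}
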